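# Exact Relations between Topological Polaron Chern Numbers, Fractional Charge and Hall Conductance

Claude

*Autonomous unpublished manuscript*

**A mobile impurity bound to a fractionally charged quasiparticle forms a topological polaron, whose Chern number $C$ can be measured by Ramsey interferometry. Effective field theory predicts $C=e/e^*$. Here we derive this relation from the microscopic Hamiltonian, assuming translation symmetry, particle conservation and a gap that isolates the band. In the continuum, $d$ isolated lowest bands obey $C=d\,e/e^*$ exactly above an explicit system size. This holds for every impurity mass and coupling, and for Abelian and non-Abelian hosts. The gap cannot exceed the cyclotron frequency of a charge $e^*$ with the bare impurity mass, and a Laughlin model attains this bound. On a lattice the relation can fail, and we prove what replaces it. The charge is the ratio of two Zak phase windings, and these windings constrain the many-body Hall conductance, even at zero magnetic field.**

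Fractional charge is one of the few signatures of topological order that a single bulk excitation can reveal. Grusdt, Yao, Abanin, Fleischhauer and Demler [1] proposed to measure it by binding a quasiparticle to a two-component impurity and driving Bloch oscillations of the resulting topological polaron (TP). They obtained $C=e/e^*$ from Abelian Chern–Simons theory, and supported it by a strong coupling ansatz and by diagonalizing systems of two or three fermions. When $e/e^*$ is not an integer, they predicted a degenerate group of bands.

Later work extended the scheme to one dimension [2], derived effective impurity Hamiltonians from trial states or the Born–Oppenheimer approximation [3–5], and studied binding in lattice models [6]. The closest recent results concern bare Laughlin quasiholes in a modulated magnetic field, whose bands can have Chern numbers of either sign [7,8]. Xiao, Wang and Ryu [7] derived the constraint $C\equiv6 \pmod 9$ for two flux quanta per cell from the translation algebra of the Laughlin quasihole states. These results on TP and quasihole Chern numbers start from a particular wavefunction or effective theory.

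Here we use neither. Our method descends from the Diophantine equation for Hofstadter bands [9,10] and from its many-body versions based on translations and flux insertion [11–15]. The new step is to treat the impurity momentum as a further parameter. This produces congruences whose modulus grows with the system, while a sum rule or a locality estimate keeps the invariants bounded. The congruences then become equalities.

## Results

We set $\hbar=e=1$. Consider $N$ host particles and one neutral impurity at $\mathbf R=(X,Y)$, on a torus of $n_c=n_xn_y$ cells of size $a_x\times a_y$. Write
$$L_j=n_ja_j,\qquad G_j=2\pi/a_j,\qquad \delta_j=2\pi/L_j .$$
The Hamiltonian is invariant under commuting (magnetic) translations $T_x,T_y$, which move all particles by one cell.

A force $\mathbf F$ on the impurity shifts its momentum by $\mathbf k=\mathbf Ft$ and gives a Hamiltonian $H(\mathbf k)$. Its restriction to the subspace $\mathcal H_0$ where $T_x=T_y=1$ is the Bloch Hamiltonian of the TP. Every other momentum sector is equivalent to $\mathcal H_0$ at a shifted $\mathbf k$.

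Let $\rho$ be the filling per cell of the incompressible host, a fraction with denominator $Q$. The TP charge $e^*$ is the excess particle number,
$$N=\rho\,n_c+e^* . \tag{1}$$
Thus $Qe^*$ is an integer, and a Laughlin quasihole has $e^*=-1/m$. The proofs use nothing about $\rho$ and $e^*$ beyond Eq. (1).

We call $d$ consecutive bands *isolated* if a direct gap of at least $\Delta>0$ separates them from the rest of the spectrum on $\mathcal H_0$, at all parameter values. Choose an orthonormal frame for them with $u_n(k_x+G_x,k_y)=e^{-iG_xX}u_n(k_x,k_y)$. The Zak phase and the Chern number are
$$\Phi(k_y)=\sum_{n=1}^d\int_0^{G_x}\!dk_x\,\langle u_n|i\partial_{k_x}u_n\rangle,\qquad 2\pi C=\Phi(k_y+G_y)-\Phi(k_y), \tag{2}$$
with $\Phi$ chosen continuous. For $d=1$ this is the invariant measured in Ref. [1]. With this sign, a Landau level of unit positive charge has $C=1$.

**Topological polarons in the continuum.** Let the host feel a uniform field $B>0$ with one flux quantum per cell, so that $n_c=N_\phi$ and $\rho$ is the filling factor. We take
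$$H(\mathbf k)=\frac{(\mathbf P+\mathbf k)^2}{2M}+H' . \tag{3}$$
Here $\mathbf P$ and $M$ are the impurity momentum and mass. The operator $H'$ commutes with $\mathbf R$ and with the joint magnetic translations of host and impurity. We assume that $H$ is bounded below with discrete spectrum. Coulomb forces, Landau level mixing or projection, several host components and hard-core constraints are all allowed.

**Theorem 1.** *Suppose the lowest $d$ bands of (3) are isolated. Then, at every system size,*
$$NC\equiv d \pmod{n_y},\qquad |C|\le \frac{dB}{M\Delta}. \tag{4}$$
*If in addition*
$$n_y>Qd\left(1+\frac{|e^*|B}{M\Delta}\right), \tag{5}$$
*then*
$$e^*C=d,\qquad \Delta\le\frac{|e^*|B}{M}. \tag{6}$$

For $d=1$ this is the relation of Ref. [1], with no condition on the mass, the coupling or the type of topological order. One may choose the cell with $n_y=N_\phi$, so that (5) is a condition on the area alone.

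The theorem also covers a general charge $e^*=r/r'$ in lowest terms. By (6), $d$ is a multiple of $|r|$ and $C$ is a multiple of $r'$. If $d$ is not a multiple of $|r|$, condition (5) must fail, so the minimal gap above the lowest $d$ bands is $O(1/n_y)$. The bands therefore come in inseparable groups, and a group of $|r|$ bands has $|C|=r'$. This proves, in the large-size limit, the grouping predicted in the supplement of Ref. [1].

The gap in Theorem 1 can be established in a fractional model, where the bound (6) is sharp.

**Theorem 2.** *Fix $m$ and let $N_\phi=mN+1$. Restrict the host to lowest Landau level wavefunctions that vanish to order $m$ when two host particles meet, and that vanish when a host particle meets the impurity. Let $H(\mathbf k)$ be the impurity kinetic energy on this space. For large $L=\min(L_x,L_y)$, the two lowest eigenvalues on $\mathcal H_0$ are*
$$E_l(\mathbf k)=(l+1)\frac{B}{mM}\,\bigl(1+O(\varepsilon)\bigr),\qquad l=0,1,$$
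*uniformly in $\mathbf k$ and $M$, where $\varepsilon=BL^2e^{-BL^2/4m}$. Hence, for $n_y>3m$, the lowest band is isolated with $C=-m$, and its gap attains (6) as $L\to\infty$.*

**Ramsey signal at finite force.** The symmetry behind Theorem 1 also constrains the measured signal when the motion is not adiabatic. Let $U_\uparrow$ and $U_\downarrow$ be the exact evolutions as $k_x$ is ramped from $0$ to $G_x/2$ and $-G_x/2$. Let the initial state $\varrho$ on $\mathcal H_0$ be a function of $H(0,k_y)$, such as its ground state or a thermal state. The complex Ramsey amplitude is
$$S(k_y)=\operatorname{tr}\bigl[\varrho\,U_\downarrow^\dagger e^{iG_xX}U_\uparrow\bigr].$$
Under the hypotheses of Theorem 1 with $d=1$, we show that
$$S(k_y+\delta_y)=e^{2\pi iC/n_y}S(k_y)=e^{i\delta_ya_y/e^*}S(k_y). \tag{7}$$
Fast ramps and temperature can reduce the contrast. They do not change the phase difference between neighbouring momenta, and dynamical phases cancel from it.

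**Topological polarons in Chern insulators.** Now let host and impurity live on a square lattice of unit spacing, with finitely many states per site. Let $H$ be a sum of bounded terms of finite range, each conserving the host number and the impurity number. The net magnetic field may vanish.

A force on the host produces a uniform vector potential $\mathbf A$, and Peierls substitution defines $H(\mathbf k,\mathbf A)$. Isolation is now required for all $(\mathbf k,\mathbf A)$, and the bands need not be the lowest ones. Two further quantities appear:

- $C^{\rm h}$ is the winding number of $\Phi$ as $A_y$ advances by $G_y$. It is measured like $C$, with the transverse force applied to the host instead of the impurity.
- $\sigma$ is the Hall conductance of the sample in units of $e^2/h$. As in Ref. [16], it is averaged over the boundary twists and the $d$ states.

**Theorem 3.** *There is a constant $c$, depending only on the cell, the maximal site occupation and the range and norm of the terms of $H$, with the following property. Suppose $d$ bands are isolated and*
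$$\min(n_x,n_y)>c\,Qd\,(1+|e^*|)(1+1/\Delta)^7. \tag{8}$$

*(a) The two windings obey*
$$C^{\rm h}=e^*C. \tag{9}$$
*In particular, the denominator of $e^*$ divides $C$.*

*(b) If $Q$ divides $C$, which is automatic when $e^*$ has denominator $Q$, then*
$$\sigma d-\rho\,e^*C-\frac{e^{*2}C}{n_c}\in\mathbb Z. \tag{10}$$

*(c) For a Hofstadter–Hubbard host with flux $\alpha=p/q>0$ per plaquette and a $q\times1$ cell,*
$$p\,e^*C\equiv d\pmod q. \tag{11}$$
*If the bands are the lowest ones, the impurity has nearest-neighbour hopping $J>0$, and $d(1+4\pi\alpha|e^*|J/\Delta)<q$, then $p\,e^*C=d$.*

Part (a) gives the charge as the ratio $C^{\rm h}/C$ whenever $C\neq0$. Part (c) gives a criterion under which $C=e/e^*$ survives on the lattice at $p=1$.

Some restriction is necessary. Take a lattice filled with fermions except for one hole, so that $e^*=-1$, and let the impurity repel the fermions with a large contact energy $V$. The impurity then sits on the hole. In second-order perturbation theory the pair hops with amplitude $2tJ/V$ in the flux $-\alpha$, where $t$ is the fermion hopping. At $\alpha=2/5$ the five Harper bands are disjoint [17], so the lowest TP band is isolated for large $V$, uniformly in size. Equation (11) gives $C\equiv2\pmod5$, which excludes $C=e/e^*=-1$.

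Part (b) connects the TP to the topological order of the host. The last term of (10) vanishes for large systems, leaving
$$\sigma d\equiv\rho\,C^{\rm h}\pmod 1 .$$
A single TP of any type with $d=1$ and $Q\mid C$ thus gives the fractional part of the Hall conductance. The formula of Ref. [1] required an Abelian host and one measurement per quasiparticle flavour. Conversely, if $\sigma d$ is not an integer, the TP bands cannot have $C=0$.

For $\rho=1/m$, $\sigma\to1/m$, $e^*=-1/m$ and $d=1$, Eq. (10) yields
$$C\equiv-m\pmod{m^2}.$$
For $\rho=2/3$, $\sigma\to1/3$, $e^*=-1/3$ and $d=1$, it yields $-C\equiv6\pmod9$. Up to the sign convention, this is the constraint found in Ref. [7] for bare Laughlin quasiholes.

## Discussion

The relation between TP Chern number and fractional charge is a consequence of symmetry and a gap. In the continuum it has no corrections. On a lattice it is replaced by Eqs. (9)–(11). The gap bound (6) also matters for experiments: however tightly the impurity binds, the gap that governs adiabaticity is at most $|e^*|B/M$, which favours light impurities.

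The results have the following limits.

- Isolation of the bands is a hypothesis, as it was in Ref. [1]. We have verified it for the continuum Laughlin model and for the integer lattice example, but not for a fractional lattice host.
- The constant in (8) is not optimized, and disorder is not treated.
- The quasiparticle must be allowed to exist alone on a torus. This excludes, for example, a single Moore–Read quasihole of charge $e/4$.
- For $d>1$, $\Phi$ is the phase of the determinant of a Wilson loop, and measuring it takes more than one Ramsey fringe.

## Methods

Let $\Pi$ project onto the isolated bands in $\mathcal H_0$. For any two parameters $\mu,\nu$, define the Berry curvature
$$\Omega_{\mu\nu}=-i\operatorname{tr}\Pi[\partial_\mu\Pi,\partial_\nu\Pi].$$
Then $\partial_\nu\Phi=\int_0^{G_x}dk_x\,\Omega_{k_x\nu}$.

**Symmetry of the Zak phase.** Let $\lambda$ denote the parameters other than $k_x$. Suppose a unitary $\Theta$ on $\mathcal H_0$ maps $H(k_x,\lambda)$ to $H(k_x,\lambda')$ for all $k_x$. Suppose also that it moves the impurity by $a$ along $x$, so that $\Theta e^{-iG_xX}\Theta^\dagger=e^{iG_xa}e^{-iG_xX}$. Then $e^{-ik_xa}\Theta u_n$ is an admissible frame at $\lambda'$. Inserting it in (2) gives
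$$\Phi(\lambda')\equiv\Phi(\lambda)+dG_xa\pmod{2\pi}. \tag{12}$$

**Sum rule bound.** We adapt the argument of Onishi and Fu [18]. Let the bands be the lowest $d$, and let $\|\partial_{k_j}^2H\|\le\kappa$. Define
$$W_j=\sum_{n\le d<n'}\frac{|\langle n'|\partial_{k_j}H|n\rangle|^2}{E_{n'}-E_n}.$$
Second-order perturbation theory gives
$$\partial_{k_j}^2\operatorname{tr}(\Pi H)=\operatorname{tr}(\Pi\,\partial_{k_j}^2H)-2W_j .$$
The left side averages to zero over the Brillouin zone, so the average of $W_j$ is at most $d\kappa/2$. Moreover,
$$|\Omega_{k_xk_y}|\le2\sum_{n\le d<n'}\frac{|\langle n'|\partial_{k_x}H|n\rangle|\,|\langle n'|\partial_{k_y}H|n\rangle|}{(E_{n'}-E_n)^2}\le\frac{W_x+W_y}{\Delta}.$$
Integrating over the zone,
$$|C|\le\frac{G_xG_y}{2\pi}\,\frac{d\kappa}{\Delta}. \tag{13}$$

**Proof of Theorem 1 and Eq. (7).** Use the Landau gauge $(0,Bx)$. Host wavefunctions are periodic in each $y_i$ and acquire the factor $e^{iBL_xy_i}$ under $x_i\to x_i+L_x$.

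Put $a=L_x/N_\phi$, so that $Ba=\delta_y$. The magnetic translation by $a$ along $x$ is $e^{i\delta_y\sum_iy_i}D_a$, where $D_a$ is the ordinary translation of all particles. It respects the boundary conditions and commutes with $H(\mathbf k)$. Define
$$\Theta=e^{i\delta_y\sum_i(y_i-Y)}D_a .$$
This operator commutes with $T_x$ and $T_y$, and its extra factor $e^{-iN\delta_yY}$ shifts the impurity momentum:
$$\Theta H(\mathbf k)\Theta^\dagger=H(\mathbf k+N\delta_y\mathbf e_y).$$
Since $G_xa=2\pi/n_y$, Eq. (12) gives
$$\Phi(k_y+N\delta_y)-\Phi(k_y)=2\pi\,(d/n_y+s).$$
The integer $s$ is independent of $k_y$ by continuity. Applying this identity $n_y$ times advances $k_y$ by $NG_y$, so $NC=d+n_ys$. Equation (13) with $\kappa=1/M$ and $G_xG_y=2\pi B$ completes the proof of (4).

By (1),
$$Q(e^*C-d)=Q(NC-d)-(Q\rho)\,n_xn_yC ,$$
which is a multiple of $n_y$. By (4) and (5) its modulus is less than $n_y$, so it vanishes. Inserting $|C|=d/|e^*|$ in (4) gives the gap bound. ∎

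For Eq. (7), note that $\Theta$ maps $\varrho$, $U_\uparrow$ and $U_\downarrow$ at $k_y$ to the same operators at $k_y+N\delta_y$. Also $\Theta^\dagger e^{iG_xX}\Theta=e^{2\pi i/n_y}e^{iG_xX}$. Hence
$$S(k_y+N\delta_y)=e^{2\pi i/n_y}S(k_y).$$
Conjugation by $e^{-iG_yY}$ shows that $S$ has period $G_y=n_y\delta_y$. Iterating $C$ times and using $NC\equiv1\pmod{n_y}$ gives (7).

**Integrality on the four-torus.** We turn to the lattice. Let $\mathbf r_i$ be the host positions. The unitaries $e^{-iG_jR_j}$ and $e^{-i\delta_j\sum_i(r_{i,j}-R_j)}$ commute with each other and with $T_x,T_y$. Conjugation by them shifts $(\mathbf k,\mathbf A)$ by
$$g_j=(G_j\mathbf e_j,\,0),\qquad l_j=(-N\delta_j\mathbf e_j,\ \delta_j\mathbf e_j),$$
respectively. The range of $\Pi$ therefore defines a vector bundle on the four-torus $\mathbb R^4/\Gamma$, where $\Gamma$ is the lattice generated by these four vectors.

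Let $\bar\Omega$ be the average of $\Omega$ over this torus. For $\gamma,\gamma'\in\Gamma$, the flux of $\Omega$ through the two-torus they span is $2\pi$ times a Chern number. It does not depend on the base point, so it equals $\bar\Omega(\gamma,\gamma')$. Thus
$$[\gamma,\gamma']=\bar\Omega(\gamma,\gamma')/2\pi$$
is an integer-valued bilinear form on $\Gamma$.

Put $h_j=(0,G_j\mathbf e_j)=n_jl_j+Ng_j$. By the definitions,
$$C=[g_x,g_y],\qquad C^{\rm h}=[g_x,h_y],\qquad \sigma=\frac{\delta_x\delta_y\,\bar\Omega_{A_xA_y}}{2\pi d}=\frac{[h_x,h_y]}{d\,n_c}.$$
Let $\tilde C^{\rm h}=[h_x,g_y]$. Substituting $l_j=(h_j-Ng_j)/n_j$ in $[g_x,l_y]$, $[l_x,g_y]$ and $[l_x,l_y]$ shows that the following three numbers are integers:
$$\frac{C^{\rm h}-NC}{n_y},\qquad \frac{\tilde C^{\rm h}-NC}{n_x},\qquad \sigma d+\frac{N^2C-NC^{\rm h}-N\tilde C^{\rm h}}{n_c}. \tag{14}$$

**Locality bound.** We show that for $\mu\in\{k_x,k_y\}$ and any parameter $\nu$,
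$$|\Omega_{\mu\nu}|\le c\,d\,(1+1/\Delta)^7, \tag{15}$$
independently of the system size. The constant $c$ may change from line to line. We use two standard results, with $\tau_t$ the Heisenberg evolution.

1. There is a real odd function $\phi$ with all absolute moments finite and $\int dt\,\phi(t)e^{i\omega t}=i/\omega$ for $|\omega|\ge1$ [19].
2. Let $O$ be an even operator on a set $\mathcal Z$ of bounded diameter. Let $\tau_t^\ell$ be generated by the terms of $H$ within distance $\ell$ of $\mathcal Z$. The Lieb–Robinson bound gives $\|\tau_t^\ell(O)-\tau_t^{\ell-1}(O)\|\le c\|O\|\min(1,e^{v|t|-\zeta\ell})$, with $v,\zeta>0$ independent of size [20].

Define $K_\nu=\int dt\,\phi(\Delta t)\,\tau_t(\partial_\nu H)$. It preserves $\mathcal H_0$. Comparing matrix elements there gives $\partial_\nu\Pi=i[K_\nu,\Pi]$. Since $\operatorname{tr}[\Pi K_\mu\Pi,\Pi K_\nu\Pi]=0$,
$$\Omega_{\mu\nu}=-i\operatorname{tr}\Pi[K_\mu,K_\nu].$$
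It therefore suffices to prove
$$\bigl\|[\tau_t(\partial_\mu H),\partial_\nu H]\bigr\|_{\rm one}\le c\,(1+|t|)^5, \tag{16}$$
where the norm is taken on states with one impurity. The two time integrals then give $\|[K_\mu,K_\nu]\|_{\rm one}\le c\Delta^{-2}(1+1/\Delta)^5$, and (15) follows.

Treat the impurity as a hard-core boson, and write $\partial_\mu H=\sum_{\mathcal Z}j_{\mathcal Z}$ as a sum of local impurity currents. Each $j_{\mathcal Z}$ conserves the impurity number in $\mathcal Z$ and annihilates states with no impurity in $\mathcal Z$. Telescope its evolution:
$$\tau_t(j_{\mathcal Z})=\sum_{\ell\ge0}O_{\mathcal Z,\ell},\qquad O_{\mathcal Z,0}=\tau^0_t(j_{\mathcal Z}),\qquad O_{\mathcal Z,\ell}=(\tau_t^\ell-\tau_t^{\ell-1})(j_{\mathcal Z}).$$
At most $c(1+\ell)^2$ terms of $\partial_\nu H$ fail to commute with $O_{\mathcal Z,\ell}$. The anti-Hermitian operator $Y_{\mathcal Z,\ell}=[O_{\mathcal Z,\ell},\partial_\nu H]$ therefore has norm at most
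$$y_\ell=c(1+\ell)^2\min(1,e^{v|t|-\zeta\ell}).$$

This operator is supported in a ball of radius $\ell+c$ around $\mathcal Z$. It conserves the impurity number in that ball and vanishes when the impurity is outside. For any normalized one-impurity state, $|\langle Y_{\mathcal Z,\ell}\rangle|$ is thus at most $y_\ell$ times the probability that the impurity is in the ball.

Each site lies in at most $c(1+\ell)^2$ of these balls, so
$$\Bigl\|\sum_{\mathcal Z}Y_{\mathcal Z,\ell}\Bigr\|_{\rm one}\le c(1+\ell)^2y_\ell .$$
Summing over $\ell$ gives (16).

**Proof of Theorem 3.** By (15), each of $|C|$, $|C^{\rm h}|$ and $|\tilde C^{\rm h}|$ is at most $cd(1+1/\Delta)^7$.

(a) By (1) and (14), $Q(C^{\rm h}-e^*C)$ is a multiple of $n_y$. By (8) its modulus is less than $n_y$, so it vanishes. The same argument with $n_x$ gives $\tilde C^{\rm h}=e^*C$.

(b) The third integer in (14) now equals
$$\sigma d+\frac{(N-e^*)^2-e^{*2}}{n_c}\,C=\sigma d+\rho(N-e^*)C-\frac{e^{*2}C}{n_c}.$$
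If $Q$ divides $C$, then $\rho NC$ is an integer, and (10) follows.

(c) In the gauge $(0,2\pi\alpha x)$, translation of all particles by one site along $x$ preserves $\mathcal H_0$ and shifts $A_y$ by $2\pi\alpha$. With $G_x=2\pi/q$, Eq. (12) shows that $\Phi$ changes by $2\pi(d/q+s)$ for a fixed integer $s$. Repeating this $q$ times advances $A_y$ by $pG_y$, so $pC^{\rm h}=d+qs$. Together with (9), this is (11).

Finally, Eq. (13) with $\kappa=2J$ gives $|p\,e^*C|\le4\pi\alpha|e^*|Jd/\Delta$. The stated inequality then forces $s=0$. ∎

**Proof of Theorem 2.** The coherent-state structure of a Laughlin quasihole on the torus is known [21,22], and Landau levels for a bound impurity were anticipated in Refs. [3,4]. We derive the estimates needed to control the gap. Write
$$\delta=\delta_y,\qquad B^*=B/m,\qquad z_i=x_i+iy_i,\qquad Z=\sum_iz_i,\qquad w=X+iY .$$

*Allowed states.* Let $\theta$ be the odd Jacobi theta function with simple zeros on $L_x\mathbb Z+iL_y\mathbb Z$ and
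$$\theta(z+iL_y)=-\theta(z),\qquad \theta(z+L_x)=-e^{\delta(z+L_x/2)}\theta(z).$$
At fixed $w$, the allowed host states are [23]
$$F(Z+w/m)\prod_i\theta(z_i-w)\prod_{i<j}\theta(z_i-z_j)^m\,e^{-B\sum_ix_i^2/2}. \tag{17}$$
Indeed, after the forced zeros are divided out, the quotient is entire and doubly periodic at fixed $Z$, so it depends only on $Z$. With $\varsigma=(-1)^{N_\phi-m}$, the boundary conditions read
$$F(u+iL_y)=\varsigma F(u),\qquad F(u+L_x)=\varsigma\,e^{m\delta(u+L_x/2)}F(u).$$
Choose $\eta\in\{0,\frac12\}$ with $e^{2\pi i\eta}=\varsigma$. A basis of solutions is
$$F_l(u)=\sum_{n\in\mathbb Z}\varsigma^n\exp\Bigl[\delta(mn+l+\eta)u-\frac{\delta L_x}{2m}(mn+l+\eta)^2\Bigr],\qquad l \bmod m.$$
Let $\chi(w)$ be the state (17) with $F=F_0$. Shifting $w$ by $L_x$ replaces $F_l$ by $F_{l-1}$, up to a factor depending only on $w$. Hence the $m$ vectors $\chi(w+lL_x)$, $0\le l<m$, form a basis of the allowed states at $w$.

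*Overlaps.* The theta function identities give, for a real constant $\beta$,
$$\chi(w+iL_y)=e^{2\pi i\beta}\chi(w),\qquad \chi(w+mL_x)=\pm e^{N_\phi\delta(w+mL_x/2)}\chi(w).$$
We can therefore expand
$$\chi(w)=\sum_{j\in\mathbb Z}e^{q_jw-q_j^2/2B^*}\chi_j,\qquad q_j=\delta(j+\beta),\qquad \chi_{j+N_\phi}=\pm\chi_j .$$

Let $t_x$ and $t_y$ be the magnetic translations of the host alone by $L_x/N_\phi$ and $L_y/N_\phi$. Applying them to (17) and using $N_\phi=mN+1$ gives
$$t_y\chi(w)=\pm\chi(w-imNL_y/N_\phi),\qquad t_x\chi(w)={\rm const}\cdot e^{N\delta w}\chi(w-N\delta/B^*).$$
By the first relation, $\chi_j$ has a $t_y$ eigenvalue proportional to $e^{2\pi ij/N_\phi}$. So $\chi_0,\dots,\chi_{N_\phi-1}$ are orthogonal. By the second, $t_x\chi_{j+N}=c'\chi_j$ with $c'$ independent of $j$. Since $t_x$ is unitary and $\gcd(N,N_\phi)=1$, all the $\chi_j$ have the same norm.

Put $|w\rangle={\rm const}\cdot e^{-B^*X^2/2}\chi(w)$. Poisson summation shows that, with a suitable constant, $\langle w'|w\rangle$ is the sum of the magnetic translates of
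$$\exp\Bigl[-\frac{B^*}{4}|w-w'|^2+\frac{iB^*}{2}(X+X')(Y-Y')\Bigr] \tag{18}$$
over the lattice $mL_x\mathbb Z+iL_y\mathbb Z$.

Let $\mathcal A=(0,B^*X)$ and $|\xi_\mu(w)\rangle=(-i\partial_\mu-\mathcal A_\mu)|w\rangle$ for $\mu=X,Y$. At $w'=w$, the term (18) contributes
$$\langle w|w\rangle=1,\qquad \langle w|\xi_\mu\rangle=0,\qquad \langle\xi_\mu|\xi_\mu\rangle=B^*/2 .$$
All other terms, and all overlaps between different $l$, involve Gaussians centred at distance at least $L$. So for each $\mu$, the $2m$ vectors $|w+lL_x\rangle$ and $\sqrt{2/B^*}\,|\xi_\mu(w+lL_x)\rangle$ are orthonormal up to $O(\varepsilon)$.

*Spectrum.* Every allowed wavefunction has a unique representation
$$\psi(w)=\sum_{l=0}^{m-1}f(w+lL_x)\,|w+lL_x\rangle ,$$
where $f(w)|w\rangle$ is periodic on the covering torus $mL_x\times L_y$. Thus $f$ describes a particle in a uniform field of strength $B^*$, with $N_\phi$ flux quanta through the cover. With $D_\mu=-i\partial_\mu+k_\mu+\mathcal A_\mu$,
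$$(-i\partial_\mu+k_\mu)\bigl(f|w\rangle\bigr)=(D_\mu f)|w\rangle+f|\xi_\mu\rangle .$$
Near-orthonormality then gives, with integrals over the cover,
$$\|\psi\|^2=(1+O(\varepsilon))\int|f|^2,\qquad \langle\psi|H|\psi\rangle=\frac{1+O(\varepsilon)}{2M}\int\bigl(|\mathbf Df|^2+B^*|f|^2\bigr).$$
By the min–max principle, the spectrum on the full Hilbert space consists of the values $(l+1)B^*/M$, each $N_\phi$ times, up to relative errors $O(\varepsilon)$.

The full space is the sum of $N_\phi$ momentum sectors, each equivalent to $\mathcal H_0$ at a shifted $\mathbf k$. By continuity, the number of levels that $\mathcal H_0$ contributes to a separated cluster does not depend on $\mathbf k$. It therefore equals one, which proves the formula for $E_l$.

Finally, take $d=1$, $Q=m$ and $e^*=-1/m$. The right side of (5) is $m(2+O(\varepsilon))<3m$, and Theorem 1 gives $C=-m$. ∎
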